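\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Sand}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\what}{\widehat}
\newcommand{\oD}{\overline D}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\title[Classifying matrix-tree multijections]{Classifying matrix-tree multijections, and multijections for every cancellation-free determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

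\begin{document}

\begin{abstract}
McDonough used a periodic tiling by half-open parallelepipeds to map the sandpile group of an integer matrix $(I\ M)$ onto its bases. For an arbitrary integer matrix, we determine every way of making these parallelepipeds half-open so that they tile. The answer depends only on the oriented matroid, and each solution gives a multijection. We also construct a tiling and a multijection from every cancellation-free multilinear expansion of a determinant. In particular, we obtain an explicit bijection between the perfect matchings and the Kasteleyn cokernel of any planar bipartite graph that has a perfect matching.
\end{abstract}

\maketitle

\section{Introduction}

The sandpile group of a connected graph has as many elements as the graph has spanning trees, and many bijections explain this equality. Both objects make sense for an $r\times n$ integer matrix $D$ of rank $r$. The trees become the \emph{bases} $B\in\B(D)$, each with a \emph{multiplicity} $m(B)$. If $t$ is the greatest common divisor of the multiplicities, then the sandpile group $\Sand(D)$ has order $\sum_B m(B)^2/t$ (see~\cite{DKM}).

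Backman, Baker, and Yuen~\cite{BBY} gave geometric bijections $\Sand(D)\to\B(D)$ for regular matroids. McDonough~\cite{McD} extended these to \emph{multijections} for matrices $D=(I_r\ M)$. He attaches a parallelepiped $P(B)$ to each basis, proves that these tile $\R^n$ periodically, and uses a generic \emph{shifting vector} to share out the boundary points. His main theorem says that the resulting map has fibers of size $m(B)^2$.

Later work has gone in two directions. The first keeps the shifting vector and enlarges the class of matrices. McDonough's thesis~\cite[Chapter 9]{thesis} does this with the Pontryagin dual in place of the sandpile group, and Doolittle and McDonough~\cite{DM} obtain a signed tiling from any two-block Laplace expansion. The second direction replaces the shifting vector by more flexible data. For regular matroids, Ding~\cite{Ding} obtains a bijection from any two \emph{dissecting atlases} of which one is \emph{triangulating}, and shows that two dissecting atlases need not suffice. Backman, Santos, and Yuen~\cite{BSY} use extensions and liftings of any oriented matroid, but their bijections are with certain orientations rather than with a group. Baker, Ding, and Kim~\cite{BDK} treat regular orthogonal matroids.

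We give a necessary and sufficient condition in each direction. A \emph{corner rule} chooses a vertex of every $P(B)$, with no restriction, and removes the facets that miss this vertex. It \emph{tiles} if the lattice translates of the resulting sets partition $\R^n$. Our main result classifies these rules by a sign condition on pairs of bases (Definition~\ref{def:clash}). The \emph{weights} in the statement rescale the edges of the parallelepipeds, as in the weighted matrix-tree theorem (Definition~\ref{def:rule}).

\begin{theorem}\label{thm:main}
Let $D$ be any $r\times n$ integer matrix of rank $r$. For a corner rule $\beta$, the following are equivalent.
\begin{enumerate}
\item $\beta$ tiles for some choice of positive weights.
\item $\beta$ tiles for every choice of positive weights.
\item For all positive integer weights, the integer points of the half-open parallelepipeds represent each class modulo the period lattice exactly once.
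\item No two bases clash under $\beta$.
\end{enumerate}
Each such rule gives a map $f_\beta:\Sand(D)\to\B(D)$ with $|f_\beta^{-1}(B)|=m(B)^2/t$ for all $B$.
\end{theorem}

McDonough's theorem is the case where $D=(I_r\ M)$ and $\beta$ comes from a shifting vector. Rules of the types studied in~\cite{Ding} and~\cite{BSY} satisfy (4), so they give multijections for all integer matrices. Even for graphs, some rules satisfying (4) are of neither type.

Our second result shows that, for shifting vectors, all that matters is that a determinant is expanded without cancellation.

\begin{theorem}\label{thm:expansion}
Write each column of a nonsingular integer matrix $L$ as an ordered sum of any number of integer vectors, and let $\det L=\sum_s\det A_s$ be the resulting multilinear expansion. For any shifting vector $w$, the lattice translates of the parallelepipeds $P_w(s)$ of Definition~\ref{def:expansion} partition $\R^n$ if and only if all nonzero terms have the same sign. In that case they give an explicit bijection
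\[\coker L\longrightarrow\bigsqcup_{s:\ \det A_s\ne0}\coker A_s .\]
\end{theorem}

This follows from a signed tiling theorem that contains the one in~\cite{DM}. One application concerns a question of Kuperberg~\cite[Question 1]{Kup98}, who asked for a natural bijection, or an algebraic substitute, between perfect matchings and the Kasteleyn cokernel. Taylor~\cite{Taylor} treated the graphs that arise in the Temperley correspondence. Corollary~\ref{cor:kast} gives a closed formula for all planar bipartite graphs, after a choice of signs and vertex order.

Sections~\ref{sec:notation} and~\ref{sec:background} fix notation and collect facts about lattices. In Section~\ref{sec:tiling}, we prove Theorem~\ref{thm:expansion}. In Section~\ref{sec:multi}, we construct $f_\beta$ and show that, for shifting vectors, it can be evaluated in polynomial time. In Section~\ref{sec:class}, we prove the classification. Section~\ref{sec:corners} compares it with earlier criteria, and Section~\ref{sec:questions} lists open questions.

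\section{Notational Conventions}\label{sec:notation}

We write $E=[n]=\{1,\dots,n\}$, use $\triangle$ for symmetric difference, and let $\one_X$ be the indicator function of $X$. The standard basis vectors are $\mathbf e_i$. For a matrix $D$, the submatrix on the columns in $B$ is $D_B$. For an $n\times n$ integer matrix $A$, we put $\coker A=\Z^n/A\Z^n$. An empty determinant equals $1$. Sums of subsets of $\R^n$ are Minkowski sums. We set $I_{+1}=[0,1)$ and $I_{-1}=(0,1]$.

\section{Background and Definitions}\label{sec:background}

Fix an $r\times n$ integer matrix $D$ of rank $r$.

\begin{defi}
The \emph{sandpile group} of $D$ is $\Sand(D)=\Z^n/(\im_\Z D^T\oplus\ker_\Z D)$. A \emph{basis} is an $r$-subset $B\subseteq E$ whose \emph{multiplicity} $m(B)=|\det D_B|$ is nonzero.
\end{defi}

The group depends only on the row lattice, so assuming full row rank loses nothing. In particular, the cutflow group~\cite{DKM} of every finite cell complex has this form.

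Choose matrices $\oD$ and $\what D$ whose rows are integral bases of $\Z^n\cap\im_\R D^T$ and of $\ker_\Z D$, respectively. Call their columns $x_e\in\Z^r$ and $\what x_e\in\Z^{n-r}$. Both row lattices are saturated, so $\oD:\Z^n\to\Z^r$ and $\what D:\Z^n\to\Z^{n-r}$ are onto. Hence $D=N\oD$ for an integer matrix $N$ with $|\det N|=t$. The spaces $\ker_\R D=\im_\R\what D^T$ and $\ker_\R\what D=\im_\R D^T$ are orthogonal complements.

\begin{lemma}\label{lem:lattice}
Let $\Lambda\subseteq\Z^n$ be generated by the vectors $(x_e,-\what x_e)$ for $e\in E$.
\begin{enumerate}
\item For each basis $B$, we have $|\det\oD_B|=|\det\what D_{E\setminus B}|=m(B)/t$.
\item The map $z\mapsto(\oD z,0)$ induces a surjection $\iota:\Sand(D)\to\Z^n/\Lambda$ whose kernel has order $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\Z^n/(\ker_\Z D+\Z^B)$. Dividing first by $\ker_\Z D$ identifies this group with $\coker\oD_B$. Dividing first by $\Z^B$ identifies it with the cokernel of $(\what D_{E\setminus B})^T$. This proves (1).

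For $k\in\Z^n$ we have $(0,\what Dk)\equiv(\oD k,0)$ modulo $\Lambda$, so the map in (2) is onto. Also, $(\oD z,0)\in\Lambda$ exactly when $z-k\in\ker_\Z D$ for some $k\in\ker_\Z\what D=\im_\Z\oD^T$. The kernel of $\iota$ is therefore isomorphic to $\im_\Z\oD^T/\im_\Z D^T$, which has order $t$.
\end{proof}

If $D=\oD=(I_r\ M)$ and $\what D=(-M^T\ I_{n-r})$, then the generators of $\Lambda$ are, up to sign, the rows of $D$ and $\what D$. In this case $\iota$ is the identity, and we are in the setting of~\cite{McD}.

For $Y\subseteq E$, let $\rk Y$ and $\what\rk\,Y$ be the ranks of $\{x_e\}_{e\in Y}$ and $\{\what x_e\}_{e\in Y}$. A basis $B$ is \emph{adapted} to $Y$ if $|B\cap Y|=\rk Y$. The matrices $\oD$ and $\what D$ represent dual matroids $\mathcal M$ and $\mathcal M^*$, so the dual rank formula~\cite{Oxley} gives
\begin{equation}\label{eq:rank}
\rk Y-|B\cap Y|=\what\rk(E\setminus Y)-|E\setminus(B\cup Y)|.
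\end{equation}

Finally, let $A$ be a nonsingular integer matrix with columns $A_j$, and let $v\in\Z^n$. A half-open parallelepiped $v+\sum_jI_{\pm1}A_j$, with any choice of signs, is a fundamental domain for $A\Z^n$. Its integer points are thus a set of representatives for $\coker A$.

\section{A Tiling of $\R^n$ from any Determinant Expansion}\label{sec:tiling}

\begin{defi}\label{def:expansion}
An \emph{expansion} of a nonsingular real $n\times n$ matrix $L$ writes its $j$th column as an ordered sum $a_{j,1}+\dots+a_{j,k_j}$, for each $j$. For a \emph{state} $s\in\prod_j[k_j]$, let $A_s$ be the matrix with columns $a_{j,s_j}$. The expansion is \emph{cancellation-free} if all nonzero $\det A_s$ have the same sign.

A \emph{shifting vector} is a $w\in\R^n$ such that $A_s^{-1}w$ has no zero entry whenever $A_s$ is invertible. For these $s$, put
\[P_w(s)=\sum_{j=1}^n\Big(a_{j,1}+\dots+a_{j,s_j-1}+I_{\sgn(A_s^{-1}w)_j}\,a_{j,s_j}\Big).\]
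\end{defi}

Thus $y\in P_w(s)$ exactly when $y+\varepsilon w$ is interior to $P_w(s)$ for all small $\varepsilon>0$. The next proof is a degree argument, of a kind that is classical for linear complementarity problems~\cite[Chapter 6]{CPS}.

\begin{theorem}\label{thm:signed}
For every expansion, every shifting vector $w$, and every $y\in\R^n$,
\[\sum_{s:\ \det A_s\neq0}\ \sum_{z\in\Z^n}\sgn(\det A_s)\,\one_{P_w(s)+Lz}(y)=\sgn(\det L).\]
\end{theorem}

\begin{proof}
Let $\gamma_j:\R\to\R^n$ be affine between consecutive integers, with $\gamma_j(0)=0$ and $\gamma_j(i)-\gamma_j(i-1)=a_{j,i}$, where the second index is read modulo $k_j$. Define
\[\Phi:\R^n\to\R^n,\qquad\Phi(\tau)=\sum_j\gamma_j(\tau_j).\]
The unit cubes $\prod_j[s_j-1+k_jz_j,\ s_j+k_jz_j]$ are indexed by the pairs $(s,z)$. On such a cube, $\Phi$ is affine with linear part $A_s$. When $A_s$ is invertible, the image is the closure of $P_w(s)+Lz$.

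The difference between $\Phi$ and the linear map $L\operatorname{diag}(1/k_j)$ is periodic, hence bounded. The straight-line homotopy between the two maps is therefore proper. So $\Phi$ extends to a self-map of the sphere $\R^n\cup\{\infty\}$ of degree $\sgn(\det L)$.

Let $X$ be the union of the images of all facets of cubes and of all cubes with singular $A_s$. This is a locally finite union of polytopes of dimension less than $n$, with finitely many direction spaces. A small perturbation of $w$ changes no $P_w(s)$, so we may assume that $w$ lies in none of these spaces. Then $y+\varepsilon w\notin X$ for all small $\varepsilon>0$. For such $\varepsilon$, this point has one preimage for each $(s,z)$ with $y\in P_w(s)+Lz$, and no others. The local degree there is $\sgn(\det A_s)$, and the local degrees add up to the degree~\cite[Proposition 2.30]{Hatcher}.
\end{proof}

Splitting each column into a top and a bottom part recovers the main theorem of~\cite{DM}. Splitting it into more parts gives signed tilings for all iterated Laplace expansions, including the Leibniz formula. A tiling attached to a different determinant formula appears in~\cite{HGJ}.

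\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
If the expansion is cancellation-free, Theorem~\ref{thm:signed} says that the sets $P_w(s)+Lz$ partition $\R^n$. Conversely, if they partition $\R^n$, comparing volumes gives $\sum_s|\det A_s|=|\det L|$, so nothing cancels. Given the partition, each class of $\coker L$ has a unique representative $y$ in a unique $P_w(s)$. Send it to the class of $y$ in $\coker A_s$. This is a bijection by the last paragraph of Section~\ref{sec:background}.
\end{proof}

A \emph{Kasteleyn--Percus matrix} of a simple bipartite graph is a signed biadjacency matrix in which all nonzero terms of the Leibniz formula have the same sign. Every planar bipartite graph with a perfect matching has one (see~\cite{Kup02}).

\begin{coro}\label{cor:kast}
Let $K$ be a Kasteleyn--Percus matrix of a bipartite graph that has a perfect matching. Regard a perfect matching as a bijection $\pi$ from columns to rows. Then
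\[\pi\longmapsto z(\pi)=\sum_j\Big(\sum_{i<\pi(j)}K_{ij}\,\mathbf e_i+\min(0,K_{\pi(j),j})\,\mathbf e_{\pi(j)}\Big)\]
is a bijection from the set of perfect matchings to $\coker K$.
\end{coro}

\begin{proof}
Take $a_{j,i}=K_{ij}\mathbf e_i$ and $w=(1,\dots,1)$. The nonsingular states are the perfect matchings, and $P_w(\pi)=z(\pi)+[0,1)^n$.
\end{proof}

\begin{exam}
For the $2\times3$ grid, take $K=\left(\begin{smallmatrix}1&1&0\\-1&1&1\\0&-1&1\end{smallmatrix}\right)$. Then $\coker K\cong\Z/3$ via $z\mapsto z_1+z_2-z_3$. The matchings $123$, $213$, and $132$ are sent to $2$, $1$, and $0$.
\end{exam}

\begin{coro}\label{cor:principal}
Let $A$ be a square integer matrix whose principal minors $\det A[S]$ are all nonnegative. There is a map from $\coker(I+A)$ to the subsets of $[n]$, given by a tiling, whose fiber over $S$ has size $\det A[S]$.
\end{coro}

\begin{proof}
Expand the $j$th column of $I+A$ as $A\mathbf e_j+\mathbf e_j$.
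\end{proof}

This covers every skew-symmetric integer matrix. The bijections of~\cite{BDK} concern the principally unimodular ones.

\begin{rema}
For a digraph with a global sink $q$, expand column $v$ of the reduced Laplacian as the sum of $\mathbf e_v-\mathbf e_{v'}$ over the edges $v\to v'$, with $\mathbf e_q=0$. The nonsingular states are the spanning trees directed toward $q$. For $w=(-1,\dots,-1)$, the only integer point of $P_w(s)$ is $\Phi(s)$. Rotor-routing a chip from $v$ to $q$ changes this point by a telescoping sum equal to $\mathbf e_v$, modulo $L\Z^n$. So the same construction recovers the rotor-routing action of~\cite{Holroyd}.
\end{rema}

\section{Constructing the Multijections}\label{sec:multi}

We return to the matrix $D$.

\begin{defi}\label{def:rule}
A choice of \emph{weights} consists of reals $p_e,q_e>0$ for $e\in E$. Put $a_e=(p_ex_e,0)$ and $\what a_e=(0,q_e\what x_e)$ in $\R^r\times\R^{n-r}$. The \emph{period lattice} is generated by the vectors $a_e-\what a_e$. For unit weights it is $\Lambda$.

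A \emph{corner rule} is any function $\beta:\B(D)\to\{\pm1\}^E$. For a basis $B$, put
\[P_\beta(B)=\sum_{e\in B}I_{\beta(B)_e}a_e+\sum_{e\notin B}I_{\beta(B)_e}\what a_e .\]
The translates of these sets by the period lattice are the \emph{tiles}. Let $h(y)$ be the number of tiles containing $y$, counted with multiplicity. We say that $\beta$ \emph{tiles} if $h\equiv1$.
\end{defi}

For unit weights, the closure of $P_\beta(B)$ is the parallelepiped $P(B)$ of~\cite{McD}. We write $c_e(B)=(1-\beta(B)_e)/2\in\{0,1\}$ for the endpoint that belongs to $I_{\beta(B)_e}$.

Suppose that $w$ is parallel to no facet of any $P(B)$. Let $\beta_w(B)$ record the signs of the coordinates of $w$ in the basis $\{a_e\}_{e\in B}\cup\{\what a_e\}_{e\notin B}$. This rule does not depend on the weights.

\begin{prop}\label{prop:shift}
The vectors $a_e-\what a_e$ are linearly independent, and $\beta_w$ tiles for all weights.
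\end{prop}

\begin{proof}
Expand column $e$ as $a_e+(-\what a_e)$, and identify a state with the set $S$ of columns that use their first summand. For a diagonal matrix $T$ of variables $T_e$,
\[\begin{pmatrix}\oD T\\-\what D\end{pmatrix}\begin{pmatrix}\oD^T&-\what D^T\end{pmatrix}=\begin{pmatrix}\oD T\oD^T&*\\0&\what D\what D^T\end{pmatrix}.\]
The second factor on the left is invertible. For unit weights, the Cauchy--Binet formula now shows that $\sum_S\det A_S\prod_{e\in S}T_e$ is a nonzero multiple of $\sum_Bm(B)^2\prod_{e\in B}T_e$. So the nonzero terms are indexed by the bases and have a common sign. Weights multiply each term by a positive number, and the independence follows. Finally, $P_w(B)=P_{\beta_w}(B)+\sum_{e\notin B}(a_e-\what a_e)$, so Theorem~\ref{thm:signed} applies.
\end{proof}

\begin{defi}
Suppose that $\beta$ tiles for unit weights. For $z\in\Sand(D)$, let $f_\beta(z)$ be the unique basis $B$ such that $P_\beta(B)$ meets the coset $\iota(z)$.
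\end{defi}

\begin{prop}\label{prop:fibers}
For each basis $B$, we have $|f_\beta^{-1}(B)|=m(B)^2/t$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:lattice}, the set $P_\beta(B)$ contains $(m(B)/t)^2$ integer points. They lie in distinct cosets of $\Lambda$, and each coset has $t$ preimages under $\iota$.
\end{proof}

\begin{exam}
The matrix $D=(2\ \ 3)$ has no basis of multiplicity one. Take $\what D=(-3\ \ 2)$ and $w=(1,1)$. The two parallelepipeds are $[0,2)^2$ and $[0,3)\times[-3,0)$. Identify $\Sand(D)$ with $\Z/13$ by $z\mapsto Dz$, so that an integer point $y$ of the plane represents $y_1+8y_2$. Then $0,1,8,9$ are sent to $\{1\}$, and the other nine classes are sent to $\{2\}$.
\end{exam}

It will help to describe the map $\Phi$ in different coordinates. The \emph{staircase} $\Gamma\subset\R^2$ is the union of the horizontal \emph{steps} $[j,j+1]\times\{-j\}$ and the vertical steps $\{j\}\times[-j,-j+1]$, for $j\in\Z$. Define
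\[\Psi:\Gamma^E\to\R^n,\qquad\Psi\big((\tau_e,\what\tau_e)_e\big)=\sum_e(\tau_ea_e+\what\tau_e\what a_e).\]
Up to parametrizing $\Gamma$ by arc length, this is $\Phi$. The set $P_\beta(B)$ is the injective image of the product of the half-open steps $I_{\beta(B)_e}\times\{0\}$ for $e\in B$ and $\{0\}\times I_{\beta(B)_e}$ for $e\notin B$. Shifting the factors by multiples of $(1,-1)$ produces all other tiles for $B$. We call these products the \emph{half-open cubes of type $B$}.

The next lemma is a form of the orthogonality argument in~\cite{McD}, and goes back to Minty's work on monotone networks~\cite{Minty}.

\begin{lemma}\label{lem:fiber}
If two points of $\Gamma^E$ have the same image under $\Psi$, then for each $e$ their $e$th coordinates lie on a common step.
\end{lemma}

\begin{proof}
Let $(d_e,\what d_e)$ be the difference of the $e$th coordinates. Then $d_e\what d_e\le0$, with equality only if they lie on a common step. Since $(p_ed_e)_e\in\ker_\R D$ and $(q_e\what d_e)_e\in\ker_\R\what D$, we have $\sum_ep_eq_ed_e\what d_e=0$. Hence every term vanishes.
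\end{proof}

Linear programming is used in~\cite{BBY} to compute the bijections for regular matroids. It also works here, although the staircase is infinite and the multiplicities may be exponentially large.

\begin{prop}
For rational $w$, the basis $f_{\beta_w}(z)$ can be computed in time polynomial in the bit sizes of $D$, $w$, and $z$.
\end{prop}

\begin{proof}
Compute $\oD$ and $\what D$ by Hermite normal form, and use unit weights. Each hyperplane spanned by some of the $a_e$ and $\what a_e$ is parallel to a facet of some $P(B)$. It has an integer normal $\nu$ whose entries are minors, and $\nu\cdot w\neq0$. Hadamard's inequality gives an $\varepsilon>0$ of polynomial size with $\varepsilon|\nu\cdot w|<1$ for all these $\nu$. Put $(y,\what y)=(\oD z,0)+\varepsilon w$.

After its initial point, the segment from $(\oD z,0)$ to $(y,\what y)$ avoids the set $X$ in the proof of Theorem~\ref{thm:signed}. So $(y,\what y)$ has a unique preimage $(\tau,\what\tau)$ under $\Psi$, and $f_{\beta_w}(z)=\{e:\tau_e\notin\Z\}$.

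Solve $\oD g=y$ and $\what Dg=-\what y$ for $g\in\R^n$. The preimage is characterized by $\tau-g\in\ker_\R D$ and $\what\tau+g\perp\ker_\R D$. Let $\varphi$ be the convex function with $\varphi(0)=0$ and slope $j$ on $[j,j+1]$. Then $(\tau_e,\what\tau_e)\in\Gamma$ means that $-\what\tau_e$ is a subgradient of $\varphi$ at $\tau_e$. Hence $\tau$ is the unique minimizer of $\sum_e\varphi(\tau_e)-g\cdot\tau$ on $g+\ker_\R D$.

The vectors $\tau-g$ and $\what\tau+g$ are orthogonal and their sum lies in $[0,1]^n$, so $|\tau_e-g_e|\le\sqrt n$. On the box $|\tau_e-g_e|\le n$, each $\varphi(\tau_e)$ has $O(n)$ linear pieces. The minimization is therefore a linear program of polynomial size.
\end{proof}

\section{Classifying the Corner Rules}\label{sec:class}

\begin{defi}\label{def:clash}
Let $\beta$ be a corner rule and $Y\subseteq E$. Distinct bases $B$ and $B'$ \emph{clash at $Y$} if both are adapted to $Y$ and some $u\in\R^E$ satisfies
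\begin{enumerate}
\item[(a)] $\sum_{e\in Y}u_ex_e=0$ and $\sum_{e\notin Y}u_e\what x_e=0$;
\item[(b)] $u_e\beta(B)_e\ge0$ for $e\in B\triangle Y$, and $u_e\beta(B')_e\le0$ for $e\in B'\triangle Y$;
\item[(c)] $u_e\ne0$ for $e\in B\triangle B'$.
\end{enumerate}
They \emph{clash} if they clash at some $Y$.
\end{defi}

Only the sign patterns of $\ker_\R D$ and $\im_\R D^T$ enter this definition, so it depends only on the oriented matroid of $D$.

\subsection{A rule that tiles has no clash}

Fix weights and a set $Y\subseteq E$. Let $b_e=a_e$ for $e\in Y$ and $b_e=\what a_e$ for $e\notin Y$, and let $V_Y$ be the span of the $b_e$. For a basis $B$, put $J(B)=E\setminus(B\triangle Y)$. The vectors $b_e$ with $e\in J(B)$ are independent, and by~\eqref{eq:rank} they span $V_Y$ exactly when $B$ is adapted to $Y$. Thus the adapted bases are those that minimize $|B\triangle Y|$, and the minimum is $n-\dim V_Y$. The $b_e$ represent the matroid $\mathcal M|Y\oplus(\mathcal M/Y)^*$, so every basis of $V_Y$ chosen from them is indexed by $J(B)$ for an adapted $B$.

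For $\lambda\in\R_{\ge0}^E$, define
\[Z_\lambda=\sum_{e\in E}[0,\lambda_e]b_e,\qquad H_\lambda(B)=\sum_{e\in J(B)}[0,\lambda_e]b_e+\sum_{e\notin J(B)}c_e(B)\lambda_eb_e .\]

\begin{lemma}\label{lem:dissect}
Suppose that $\beta$ tiles for the fixed weights. Then for every $Y$ and every $\lambda\in\R^E_{\ge0}$,
\begin{equation}\label{eq:dissect}
\sum_{B\text{ adapted to }Y}\one_{H_\lambda(B)}=\one_{Z_\lambda}\quad\text{almost everywhere on }V_Y.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: $\lambda=(1,\dots,1)$.}
Let $Q\subset\Gamma^E$ be the product of the steps $[0,1]\times\{0\}$ for $e\in Y$ and $\{0\}\times[0,1]$ for $e\notin Y$. Then $\Psi(Q)=Z_\lambda$. A point $y$ in the relative interior of $Z_\lambda$ has a preimage in the relative interior of $Q$. By Lemma~\ref{lem:fiber}, all preimages of $y$ lie in $Q$.

For each basis $B$, exactly one half-open cube of type $B$ meets $Q$. Identifying $Q$ with $[0,1]^E$, the intersection has factor $I_{\beta(B)_e}$ for $e\in J(B)$ and factor $\{c_e(B)\}$ for $e\notin J(B)$. Its image has closure $H_\lambda(B)$, which is a null set of $V_Y$ unless $B$ is adapted. Now~\eqref{eq:dissect} follows from $h(y)=1$.

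\smallskip
\textbf{Step 2: $\lambda\in\{0,1\}^E$.}
Let $R=\{e:\lambda_e=0\}$. If the $b_e$ with $e\notin R$ do not span $V_Y$, both sides of~\eqref{eq:dissect} vanish almost everywhere. Otherwise some adapted basis has $R\subseteq B\triangle Y$, and only such bases contribute to the left side.

Put $Y'=Y\triangle R$. Every basis satisfies $|B\triangle Y'|\ge|B\triangle Y|-|R|$, with equality exactly when $R\subseteq B\triangle Y$. So the contributing bases are precisely those adapted to $Y'$, and $\dim V_{Y'}=\dim V_Y+|R|$. Let $b'_e$ be the vectors attached to $Y'$. They agree with $b_e$ outside $R$, so the $b'_e$ with $e\in R$ form a basis of a complement of $V_Y$ in $V_{Y'}$. Each set in Step 1 for $Y'$ is the corresponding set in~\eqref{eq:dissect} plus the fixed parallelepiped $\sum_{e\in R}[0,1]b'_e$. Fubini's theorem gives~\eqref{eq:dissect}.

\smallskip
\textbf{Step 3: arbitrary $\lambda$.}
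Fix a linear functional $\theta$ on $V_Y$, and put $T_e(\lambda)=\int_0^{\lambda_e}\exp(\rho\,\theta(b_e))\,d\rho$. Then $\exp(\lambda_e\theta(b_e))=1+\theta(b_e)T_e(\lambda)$. So the integral of the left side of~\eqref{eq:dissect} against $\exp\theta$ is $F_\beta(T(\lambda))$, where
\[F_\beta(T)=\sum_{B\text{ adapted}}v_B\prod_{e\in J(B)}T_e\prod_{e\notin J(B)}\big(1+c_e(B)\theta(b_e)T_e\big)\]
and $v_B$ is the volume of $\sum_{e\in J(B)}[0,1]b_e$ in $V_Y$.

A rule $\beta_w$ tiles for all weights. After absorbing the nonzero $\lambda_e$ into the weights, Step 2 shows that $\beta_w$ satisfies~\eqref{eq:dissect} for every $\lambda$. By Step 2 for $\beta$, the polynomial $F_\beta-F_{\beta_w}$ vanishes at $T(\lambda)$ for all $\lambda\in\{0,1\}^E$. These points form a product of two-element sets, and the polynomial has degree at most one in each variable. It is therefore zero.

Consequently, for every $\lambda$, the two sides of~\eqref{eq:dissect} have the same integral against every $\exp\theta$. They are bounded with compact support, so they agree almost everywhere by uniqueness of the Laplace transform.
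\end{proof}

\begin{prop}\label{prop:necessary}
If $\beta$ tiles for some weights, then no two bases clash.
\end{prop}

\begin{proof}
Suppose that $B$ and $B'$ clash at $Y$ with witness $u$. Write $J=J(B)$ and $J'=J(B')$, so that $J\triangle J'=B\triangle B'$. After dividing each $u_e$ by the appropriate weight, we have $\sum_eu_eb_e=0$. Put $\lambda_e=|u_e|+1$ for $e\in J\cup J'$, and $\lambda_e=|u_e|$ otherwise.

We choose $\rho\in\R^E$ and $\rho'=\rho+u$ so that $\rho_e\in(0,\lambda_e)$ for $e\in J$ and $\rho_e=c_e(B)\lambda_e$ for $e\notin J$, and likewise for $\rho'$ and $B'$. There are four cases.
\begin{itemize}
\item If $e\in J\cap J'$, this is possible because $|u_e|<\lambda_e$.
\item If $e\in J'\setminus J$, then $u_e$ has sign $\beta(B)_e$ by (b) and (c). Hence $c_e(B)\lambda_e+u_e\in(0,\lambda_e)$.
\item If $e\in J\setminus J'$, then similarly $c_e(B')\lambda_e-u_e\in(0,\lambda_e)$.
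\item If $e\notin J\cup J'$, then either $u_e=\lambda_e=0$ or $\beta(B)_e=\sgn u_e=-\beta(B')_e$. In both cases $c_e(B)\lambda_e+u_e=c_e(B')\lambda_e$.
\end{itemize}
The point $\sum_e\rho_eb_e=\sum_e\rho'_eb_e$ is interior, in $V_Y$, to both $H_\lambda(B)$ and $H_\lambda(B')$. This contradicts Lemma~\ref{lem:dissect}.
\end{proof}

\subsection{A rule with no clash tiles}

A failure to tile may be confined to a set of very high codimension. We detect it using the fact that polarity is a valuation~\cite[Theorem IV.1.5]{Barvinok}, in the following form. For each linear functional $\xi$ on $\R^n$, there is a linear functional $\mu_\xi$ on the span of the indicator functions of closed convex cones such that $\mu_\xi(\one_C)=1$ if $\xi\ge0$ on $C$, and $\mu_\xi(\one_C)=0$ otherwise.

\begin{prop}\label{prop:sufficient}
If no two bases clash under $\beta$, then $\beta$ tiles for all weights.
\end{prop}

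\begin{proof}
Fix weights and suppose that $h\not\equiv1$. We will construct a clash.

\smallskip
\textbf{Step 1: localizing the defect.}
The tiles of $\beta$ and $\beta_w$ differ only on their boundaries, so $h=1$ almost everywhere. Take an open ball on which $h\not\equiv1$, and form the arrangement of the facet hyperplanes of the finitely many tiles that meet it. Inside the ball, $h$ is constant on each relatively open cell of this arrangement. Choose $y$ in the ball with $h(y)\ne1$ whose cell has the largest possible dimension. Let $W\neq\R^n$ be the direction space of this cell. Near $y$, we have $h=1+\delta\one_{y+W}$ with $\delta\ne0$.

Consider a tile of type $B$ whose closure contains $y$. Put $g_e=\beta(B)_ea_e$ for $e\in B$ and $g_e=\beta(B)_e\what a_e$ for $e\notin B$. Near $y$, the tile agrees with $y+C$, where $C=\sum_eC_eg_e$ and each $C_e$ is $\R$, $[0,\infty)$, or $(-\infty,0)$. Call $e$ \emph{free} for this tile if $C_e=\R$. Each facet hyperplane through $y$ contains the cell of $y$, so $W$ lies in the span of the free $g_e$. Summing over all these tiles gives
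\begin{equation}\label{eq:cones}
\sum\one_C=\one_{\R^n}+\delta\one_W .
\end{equation}

\smallskip
\textbf{Step 2: selecting a tile.}
Call a functional $\xi$ \emph{generic} if it vanishes on $W$ but on none of the vectors $a_e,\what a_e$ outside $W$. Generic functionals exist and are nonzero. Applying $\mu_\xi$ to~\eqref{eq:cones} gives $\sum\mu_\xi(\one_C)=\delta$. So some tile has $\mu_\xi(\one_C)\neq0$, and we say that $\xi$ \emph{selects} this tile.

Since $\one_{(-\infty,0)}=\one_\R-\one_{[0,\infty)}$, the function $\one_C$ is a signed sum of indicators of closed cones. Each of these contains every $g_e$, and contains $-g_e$ for free $e$. For a selected tile, $\xi$ is nonnegative on at least one such cone. Thus
\begin{equation}\label{eq:selected}
\xi(g_e)\ge0\text{ for all }e,\qquad\xi(g_e)=0\text{ for free }e.
\end{equation}
By genericity the free $g_e$ lie in $W$, so they form a basis of $W$. In particular, $e$ is free exactly when $g_e\in W$.

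Put
\[G=\{e:a_e\in W\},\qquad U=\{e:\what a_e\notin W\},\qquad Y=G\cup U.\]
Let $B$ be the type of any selected tile. We have shown that $W=W_1\times W_2$, where $W_1$ has basis $\{x_e\}_{e\in B\cap G}$ and $W_2$ has basis $\{\what x_e\}_{e\notin B\cup U}$. The first statement shows that $B$ is adapted to $G$. The second, with~\eqref{eq:rank}, shows that $B$ is adapted to $U$. So $B\cap Y$ spans both $G$ and $U$, and $B$ is adapted to $Y$.

\smallskip
\textbf{Step 3: the clash.}
Choose a functional $\zeta$ that vanishes on all $\what a_e$, and that vanishes on $a_e$ exactly when $x_e$ is in the span of $\{x_f\}_{f\in Y}$. It vanishes on $W$. Adding a small generic functional, we obtain a generic $\xi$ such that $\xi(a_e)$ has the sign of $\zeta(a_e)$ whenever the latter is nonzero.

Let $\xi$ select a tile of type $B$, and let $-\xi$ select a tile of type $B'$. Both bases are adapted to $Y$. They are distinct, since otherwise~\eqref{eq:selected} would force $\xi$ to vanish on a basis of $\R^n$. Define
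\[u_e=\xi(0,\what x_e)\quad(e\in Y),\qquad u_e=\zeta(x_e,0)\quad(e\notin Y).\]
The vector $(\xi(0,\what x_e))_{e\in E}$ lies in $\ker_\R D$ and has support $U\subseteq Y$. The vector $(\zeta(x_e,0))_{e\in E}$ lies in $\ker_\R\what D$ and vanishes on $Y$. This gives (a).

For $e\in Y\setminus B$, the inequality $u_e\beta(B)_e\ge0$ is part of~\eqref{eq:selected}. For $e\in B\setminus Y$, it follows from~\eqref{eq:selected} and the choice of $\xi$. The same reasoning applies to $B'$ and $-\xi$. This gives (b).

For (c), let $e\in B\triangle B'$. Suppose first that $e\notin Y$. Then $e$ belongs to a basis adapted to $Y$, so $x_e$ is not spanned by $Y$, and $u_e\neq0$. If $e\in U$, then $u_e\ne0$ by genericity. The remaining case $e\in G\setminus U$ cannot occur. Indeed, both $a_e$ and $\what a_e$ would lie in $W$, so $e$ would be free for both tiles. Then $y$ would have two preimages under $\Psi$, one with $e$th coordinate interior to a horizontal step and one with $e$th coordinate interior to a vertical step. This contradicts Lemma~\ref{lem:fiber}.
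\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} give (1)$\Rightarrow$(4)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Assume (3). Setting all weights equal to $k$ dilates the tiles by $k$. So, for unit weights, $h=1$ on $\frac1k\Z^n$ for every positive integer $k$. In any ball, $h$ is constant on the cells of a rational hyperplane arrangement, and rational points are dense in each cell. Hence $h\equiv1$, which gives (1). The statement about $f_\beta$ is Proposition~\ref{prop:fibers}.
\end{proof}

\section{Corner Points and Atlases}\label{sec:corners}

\begin{coro}\label{cor:corner}
If $\beta$ has no clash, then $f_\beta(c(B))=B$ for every basis $B$, where $c(B)=(c_e(B))_{e}\in\{0,1\}^n$. In particular, these vectors are distinct in $\Sand(D)$.
\end{coro}

\begin{proof}
Use unit weights. Since $a_e\equiv\what a_e$ modulo $\Lambda$, the vertex that belongs to $P_\beta(B)$ is congruent to $\sum_ec_e(B)a_e=(\oD c(B),0)$.
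\end{proof}

In the language of~\cite{Ding}, the signs $\beta(B)_e$ with $e\notin B$ form the \emph{external atlas}, and the other signs form the \emph{internal atlas}. Call the external atlas \emph{dissecting} if there is no clash at $E$, and the internal atlas dissecting if there is no clash at $\emptyset$. Call the internal atlas \emph{triangulating} if there are no distinct bases $B,B'$ and nonzero $v\in\ker_\R\what D$ with $v_e\beta(B)_e\ge0$ on $B$ and $v_e\beta(B')_e\le0$ on $B'$. The external version is dual. Triangulating implies dissecting. By conformal decomposition and the painting lemma~\cite{OM}, these definitions agree with Ding's for regular matroids.

\begin{coro}\label{cor:atlas}
For any $D$, a corner rule satisfies the conditions of Theorem~\ref{thm:main} in each of the following cases.
\begin{enumerate}
\item One atlas is dissecting and the other is triangulating.
\item The rule comes from a generic single-element extension and a generic single-element lifting of the oriented matroid of $D$, as in~\cite{BSY}. These need not be realizable.
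\end{enumerate}
\end{coro}

\begin{proof}
For (1), assume by duality that the internal atlas is triangulating. Let $u$ witness a clash at $Y$. Replace its entries on $Y$ by zeros to get $v\in\ker_\R\what D$. By (b) and the triangulating property, $v=0$. Then $u$ also witnesses a clash at $E$, which is impossible.

In (2), let $f$ be the new element of the extension. For each basis $B$, the set $B\cup\{f\}$ is a circuit, with signs $\beta(B)$ on $B$ and a negative sign on $f$ (see~\cite[Section 3]{BSY}). Suppose that the internal atlas is not triangulating. By conformal decomposition, we may take $v$ to be a signed cocircuit. Orthogonality with $B\cup\{f\}$ forces the extension of $v$ to be positive on $f$, while orthogonality with $B'\cup\{f\}$ forces it to be negative. So the internal atlas is triangulating. Dually, so is the external atlas, and (1) applies.
\end{proof}

For totally unimodular $D$, Corollaries~\ref{cor:corner} and~\ref{cor:atlas} recover Ding's bijections. Theorem~\ref{thm:main} also shows exactly what two dissecting atlases may lack in order to tile: they exclude clashes only at $E$ and $\emptyset$.

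\begin{exam}
Let $D$ be the direct sum of $k$ copies of $(1\ \ 1)$, which is graphic. Shifting vectors give four rules on each block, and $4^k$ rules in all. Instead, let the shifting vector on block $j$ depend arbitrarily on the part of the basis in the earlier blocks. Locating a point one block at a time shows that each of these $4^{2^k-1}$ rules tiles.

For $k=2$, use $(1,1)$ on the second block when $1\in B$, and $(-1,-1)$ when $2\in B$. The bases $\{1,3\}$ and $\{2,3\}$ then orient both the circuit and the cocircuit $\{3,4\}$ oppositely. So this rule tiles although neither atlas is triangulating.
\end{exam}

The last two examples mark the limits of Theorem~\ref{thm:main}.

\begin{exam}
Condition (3) cannot be restricted to unit weights. For $D=(1\ \ 1)$, take $\beta(\{1\})=(1,1)$ and $\beta(\{2\})=(1,-1)$. The two corners represent the two elements of $\Sand(D)$, but $u=(-1,1)$ witnesses a clash at $E$.
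\end{exam}

\begin{exam}\label{ex:fail}
The equivalence of (1) and (2) fails for general cancellation-free expansions. Expand two columns as $(1,0)+(1,0)$ and $(0,1)+(p,0)$, with a weight $p>0$. The nonsingular states give two unit squares. Make them half-open as $[0,1)^2$ and $[1,2)\times(0,1]$. Their translates cover $\R\times(\R\setminus\Z)$ exactly once. On the line at height $1$, they cover $[p,p+1)+2\Z$ and $[1,2)+2\Z$. So this choice tiles exactly when $p$ is an even integer.
\end{exam}

\section{Further Questions}\label{sec:questions}

Lemma~\ref{lem:fiber} has an analogue for the expansion of $I+A$ when $A$ is skew-symmetric, but Section~\ref{sec:class} also uses matroid duality.

\begin{question}
For skew-symmetric $A$, is the set of corner rules that tile independent of the weights?
\end{question}

The bijection in Corollary~\ref{cor:kast} is not canonical, and Kuperberg~\cite{Kup02} gives evidence that a canonical one should not be expected. It is easy to evaluate, but our linear program does not apply to its inverse.

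\begin{question}
Can the perfect matching that corresponds to a given element of $\coker K$ be found in polynomial time? Is there a Pfaffian version for planar graphs that are not bipartite?
\end{question}

\begin{thebibliography}{99}
\bibitem{BBY} S. Backman, M. Baker, and C. H. Yuen, \emph{Geometric bijections for regular matroids, zonotopes, and Ehrhart theory}, Forum Math. Sigma 7 (2019), e45.
\bibitem{BSY} S. Backman, F. Santos, and C. H. Yuen, \emph{Extension-lifting bijections for oriented matroids}, arXiv:1904.03562.
\bibitem{BDK} M. Baker, C. Ding, and D. Kim, \emph{The Jacobian of a regular orthogonal matroid and torsor structures on spanning quasi-trees of ribbon graphs}, arXiv:2501.08796.
\bibitem{Barvinok} A. Barvinok, \emph{A Course in Convexity}, American Mathematical Society, 2002.
\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.
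\bibitem{CPS} R. W. Cottle, J.-S. Pang, and R. E. Stone, \emph{The Linear Complementarity Problem}, Academic Press, 1992.
\bibitem{Ding} C. Ding, \emph{A framework unifying some bijections for graphs and its connection to Lawrence polytopes}, arXiv:2306.07376.
\bibitem{DM} J. Doolittle and A. McDonough, \emph{Fragmenting any parallelepiped into a signed tiling}, arXiv:2307.07900.
\bibitem{DKM} A. M. Duval, C. J. Klivans, and J. L. Martin, \emph{Cuts and flows of cell complexes}, J. Algebraic Combin. 41 (2015), 969--999.
\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{Holroyd} A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp, and D. B. Wilson, \emph{Chip-firing and rotor-routing on directed graphs}, In and Out of Equilibrium 2, Birkh\"auser, 2008, 331--364.
\bibitem{HGJ} R. Houston, A. P. Goucher, and N. Johnston, \emph{A new formula for the determinant and bounds on its tensor and Waring ranks}, arXiv:2301.06586.
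\bibitem{Kup98} G. Kuperberg, \emph{An exploration of the permanent-determinant method}, arXiv:math/9810091.
\bibitem{Kup02} G. Kuperberg, \emph{Kasteleyn cokernels}, arXiv:math/0108150.
\bibitem{McD} A. McDonough, \emph{A family of matrix-tree multijections}, Algebr. Comb. 4 (2021), 795--822.
\bibitem{thesis} A. McDonough, \emph{Higher-Dimensional Sandpile Groups and Matrix-Tree Multijections}, Ph.D. thesis, Brown University, 2021.
\bibitem{Minty} G. J. Minty, \emph{Monotone networks}, Proc. Roy. Soc. London Ser. A 257 (1960), 194--212.
\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem{Taylor} L. Taylor, \emph{Kasteleyn cokernels and perfect matchings on planar bipartite graphs}, arXiv:1808.09927.
\end{thebibliography}

\end{document}
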